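\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newcommand{\co}{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\centerline{\bf THE DEFORMED SIMPLICIAL COORDINATE: A SHORT PROOF}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Yang's theorem that, for every real $h$, the deformation $\Psi_h$ of Penner's simplicial coordinate is a diffeomorphism from the decorated Teichm\"uller space onto an explicit convex polytope. A single inequality at the shortest edge replaces the classification of triangles with lengths tending to $-\infty$, a sum of squares replaces the energy function, and one argument covers both signs of $h$. We also show that the edge paths defining the polytope must be allowed to cross an edge twice.
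\end{abstract}


\bigskip
\centerline{\bf 1. Introduction}
\bigskip

\noindent The simplicial coordinate $\Psi$ is the tool with which Penner\,[P] described the cells of the decorated Teichm\"uller space of a punctured surface. Guo and Luo\,[GL] later showed that $\Psi$ embeds the whole space as a convex polytope. For surfaces with geodesic boundary, Luo\,[L] found a family of similar coordinates depending on a real parameter $h$ and determined their images for $h\geqslant0$, and Guo\,[G] settled the case $h<0$. Yang\,[Y] then constructed the corresponding deformation $\Psi_h$ of $\Psi$ and determined its image, by a case analysis of degenerating triangles. The aim of this paper is to prove Yang's result without that analysis.
\\

We first fix the setting. Let $S$ be a surface of negative Euler characteristic, obtained from a triangulated closed surface by deleting its set of vertices $V$. Write $T$ for the resulting ideal triangulation and $E$ for its set of edges. Each triangle has three \emph{sides}, and each edge consists of two sides glued together, possibly from the same triangle. A point of the \emph{decorated Teichm\"uller space} $T_c(S)\times\R_{>0}^V$ is an isotopy class of complete hyperbolic metrics of finite area on $S$, together with a horocycle at each cusp. Once $T$ is made geodesic, each edge $e$ has a \emph{length} $l(e)$, the signed distance along $e$ between the horocycles at its ends. Each corner of a triangle has a \emph{generalized angle}, the length of the horocyclic arc in that corner.

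We need only two geometric facts, both from [P]. First, the edge lengths give a diffeomorphism $T_c(S)\times\R_{>0}^V\to\R^E$, by which we identify the two spaces. Second, in a triangle with side lengths $l_1,l_2,l_3$ the opposite generalized angles satisfy
\begin{equation}\label{cosine}
\theta_i=e^{\frac{l_i-l_j-l_k}{2}},\qquad\text{and hence}\qquad e^{-l_i}=\theta_j\theta_k .
\end{equation}
Here and below $\{i,j,k\}=\{1,2,3\}$.
\\

Fix $h\in\R$ and put
$$\mu(x)=\int_0^xe^{ht^2}dt,\qquad M_h=\int_0^{+\infty}e^{ht^2}dt\in(0,+\infty].$$
Thus $\mu$ extends to an odd increasing homeomorphism $[-\infty,+\infty]\to[-M_h,M_h]$. To the $i$-th side of a triangle we attach the numbers
$$x_i=\frac{\theta_j+\theta_k-\theta_i}{2}\qquad\text{and}\qquad y_i=\mu(x_i),$$
and we write $y(s)$ for the second number when the side is called $s$. Yang's map $\Psi_h\co T_c(S)\times\R_{>0}^V\to\R^E$ is
$$\Psi_h(l)(e)=y(s)+y(s'),\qquad\text{where $s$ and $s'$ are the two sides of $e$.}$$
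Penner's coordinate is $\Psi_0$.

An \emph{edge path} $(t_0,e_1,t_1,\dots,e_n,t_n)$, $n\geqslant1$, is a walk that crosses the edge $e_i$ from the triangle $t_{i-1}$ to the triangle $t_i$, and that enters and leaves each of $t_1,\dots,t_{n-1}$ through different sides. It is an \emph{edge loop} if $t_n=t_0$ and, read cyclically, it also enters and leaves this triangle through different sides. As in [G], an edge path or loop is \emph{fundamental} if no edge occurs in it more than twice. (The arXiv version of [Y] has ``at most once'' for paths. With that wording Theorem 1.2 fails for $h<0$, as we show in Section 5.) We prove the two main theorems of [Y].

\medskip
\noindent {\bf Theorem 1.1 ([Y])} {\it For every $(S,T)$ and every real $h$, the map $\Psi_h$ embeds $T_c(S)\times\R_{>0}^V$ smoothly as an open subset of $\R^E$.}
\medskip

\noindent {\bf Theorem 1.2 ([Y])} {\it For every $(S,T)$ and every real $h$, the image of $\Psi_h$ is the set $P_h(T)$ of all $z\in\R^E$ satisfying
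\begin{enumerate}[(a)]
\item $z(e)<2M_h$ on every edge,
\item $\sum_{i=1}^nz(e_i)>-2M_h$ along every fundamental edge path,
\item $\sum_{i=1}^nz(e_i)>0$ along every fundamental edge loop.
\end{enumerate}
This set is an open convex polytope. For $h\geqslant0$ it is defined by (c) alone, so it does not depend on $h$. For $h<0$ it is bounded, and it lies in $P_{h'}(T)$ for all $h'>h$.}
\medskip

Three observations shorten the proof.
\begin{enumerate}[(i)]
\item A shortest edge of $T$ is a shortest side in both adjacent triangles, and this gives $\Psi_h(l)(e)\geqslant2\mu(\frac12e^{-l(e)/2})$ at that edge. Condition (a) then bounds all lengths from below at once. This replaces the degenerations of types I, II and III, the comparison of good and bad edges, and the loop built from them ([Y], Lemma 3.1, Corollary 3.2, Lemma 3.3 and their use in Section 4).
\item Every $|y(s)|$ is less than $\sum_{e\in E}\Psi_h(l)(e)$. This replaces Lemmas 4.3(b) and 4.4 of [Y], which need an edge loop through a prescribed corner. By taking limits of the $y(s)$ rather than of the angles, we treat all $h$ together.
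\item The number $e^{-l_i}-x_i^2$ is the same for the three sides of a triangle. As a result, the quadratic form behind Theorem 1.1 is minus a sum of squares, and we need no closed $1$-form, energy function or computation of minors.
\end{enumerate}

The other ingredients come from earlier work. The variable $u$ of Section 2 is Yang's, and the form in Lemma 2.1 is the Hessian of his energy. Showing that the image is open and closed, and following the edges that become long, is the method of [L], [G], [GL] and [Y]. In particular, Lemma 3.2 condenses Lemma 3.4 of [Y], and Proposition 4.1 is proved as in [G] and [Y], by a summation that goes back to Penner. Our walk that turns back at dead ends is a version of the closed curve in Guo's smoothed graph\,[G]. For $h=0$, Grushevsky\,[Gr] used the shortest edge for an estimate in the opposite direction, an upper bound on the sum of the simplicial coordinates.

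Section 2 proves Theorem 1.1. Section 3 contains the estimates on a single triangle, from which Theorem 1.2 is deduced in Section 4. Section 5 discusses the definitions and is not used in the proofs.


\bigskip
\centerline{\bf 2. A sum of squares on decorated ideal triangles}
\bigskip

\noindent In any triangle $x_i+x_j=\theta_k$. With $q=x_1x_2+x_2x_3+x_3x_1$, equation (\ref{cosine}) therefore gives
\begin{equation}\label{q}
e^{-l_i}=(x_i+x_k)(x_i+x_j)=x_i^2+q .
\end{equation}
Put $u_i=\int_0^{l_i}e^{-he^{-t}}dt$. A dot denotes the derivative along a smooth family of triangles.

\medskip
\noindent {\bf Lemma 2.1} {\it We have
$$\sum_{i=1}^3\dot u_i\,\dot y_i=-e^{-hq}\sum_{k=1}^3\frac{\dot\theta_k^{\,2}}{\theta_k},$$
and this number is negative unless $\dot l_1=\dot l_2=\dot l_3=0$.}
\medskip

\noindent \textit{Proof}: By (\ref{q}), $\dot u_i\dot y_i=e^{h(x_i^2-e^{-l_i})}\,\dot l_i\dot x_i=e^{-hq}\,\dot l_i\dot x_i$. By (\ref{cosine}), $\dot l_i=-\dot\theta_j/\theta_j-\dot\theta_k/\theta_k$. Hence
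$$\sum_{i=1}^3\dot l_i\dot x_i=-\sum_{k=1}^3\frac{\dot\theta_k}{\theta_k}(\dot x_i+\dot x_j)=-\sum_{k=1}^3\frac{\dot\theta_k^{\,2}}{\theta_k}.$$
If this vanishes, then so do all the $\dot\theta_k$, and with them all the $\dot l_i$. \hfill{q.e.d}
\\

\noindent \textit{Proof of Theorem 1.1}: The substitution $u(e)=\int_0^{l(e)}e^{-he^{-t}}dt$ is a diffeomorphism from $\R^E$ onto a product $U$ of open intervals. Let $u$ move along a line segment in $U$ with constant velocity $v\neq0$. Grouping the sides by triangles and applying Lemma 2.1, we get
$$\langle v,\dot\Psi_h\rangle=\sum_{\text{triangles}}\ \sum_{i=1}^3\dot u_i\,\dot y_i<0 .$$
So the differential of $\Psi_h$ is nonsingular. Moreover, $\langle v,\Psi_h\rangle$ strictly decreases along the segment, so $\Psi_h$ takes different values at its two ends. As $U$ is convex, $\Psi_h$ is injective. By the inverse function theorem it is a diffeomorphism onto an open set. \hfill{q.e.d}


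\bigskip
\centerline{\bf 3. Short and long sides of decorated ideal triangles}
\bigskip

\noindent {\bf Lemma 3.1} {\it In every decorated ideal triangle,
\begin{enumerate}[(a)]
\item $|y_i|<M_h$ and $y_i+y_j>0$,
\item $|y_i|<y_1+y_2+y_3$,
\item $x_i\geqslant\frac12e^{-l_i/2}$ whenever $l_i=\min\{l_1,l_2,l_3\}$.
\end{enumerate}}

\noindent \textit{Proof}: Part (a) holds because $\mu$ is odd and strictly increasing and $x_i+x_j=\theta_k>0$. For (b), note that $(y_1+y_2+y_3)-y_i=y_j+y_k$ and $(y_1+y_2+y_3)+y_i=(y_i+y_j)+(y_i+y_k)$ are positive by (a). In (c), $\theta_i$ is the smallest angle by (\ref{cosine}), so
$$2x_i=\theta_j+\theta_k-\theta_i\geqslant\max\{\theta_j,\theta_k\}\geqslant\sqrt{\theta_j\theta_k}=e^{-l_i/2}.$$
\hfill{q.e.d}

\medskip
\noindent {\bf Lemma 3.2} {\it Consider a sequence of decorated ideal triangles along which each $l_i$ has a limit in $(-\infty,+\infty]$ and each $y_i$ has a finite limit $\bar y_i$. If $l_1\to+\infty$, then either $\bar y_1=-M_h$, or there is $j\in\{2,3\}$ with $l_j\to+\infty$ and $\bar y_1+\bar y_j=0$.}
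\medskip

\noindent \textit{Proof}: After passing to a subsequence and relabeling, we may assume $l_3\leqslant l_2$. If $l_2$ has a finite limit, then so does $l_3$, and $(\theta_1,\theta_2,\theta_3)\to(+\infty,0,0)$ by (\ref{cosine}). Thus $x_1\to-\infty$ and $\bar y_1=-M_h$. Otherwise $l_2\to+\infty$. Since
$$0<x_1+x_2=\theta_3\leqslant e^{-l_1/2}\longrightarrow0,$$
the limits $\mu^{-1}(\bar y_1)$ and $\mu^{-1}(\bar y_2)$ of $x_1$ and $x_2$ in $[-\infty,+\infty]$ are opposite. As $\mu$ is odd, $\bar y_1+\bar y_2=0$. \hfill{q.e.d}


\bigskip
\centerline{\bf 4. The image of $\Psi_h$}
\bigskip

\noindent Theorem 1.2 reduces to two statements, each valid for all real $h$.

\medskip
\noindent {\bf Proposition 4.1} {\it Every value of $\Psi_h$ lies in $P_h(T)$.}
\medskip

\noindent {\bf Proposition 4.2} {\it If $\Psi_h(l^{(m)})\to z\in P_h(T)$, then a subsequence of $\{l^{(m)}\}$ converges in $\R^E$.}
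\medskip

\noindent \textit{Proof of Theorem 1.2}: There are finitely many fundamental edge paths and loops, so $P_h(T)$ is an open convex polytope, and in particular is connected. The image of $\Psi_h$ is a nonempty subset of it by Proposition 4.1, is open by Theorem 1.1, and is relatively closed by Proposition 4.2. Hence the two sets are equal.

For $h\geqslant0$ we have $M_h=+\infty$, so (a) and (b) hold on all of $\R^E$. For $h<0$ we have $M_h<+\infty$, and (a) together with the case $n=1$ of (b) gives $|z(e)|<2M_h$. The polytopes are nested because $M_h$ is nondecreasing in $h$. \hfill{q.e.d}
\\

Both propositions use the following formula. If an edge path enters $t_i$ through the side $s_i$ and leaves $t_i$ through the side $s_i'$, then the two sides of $e_i$ are $s_{i-1}'$ and $s_i$. Therefore
\begin{equation}\label{sum}
\sum_{i=1}^n\Psi_h(l)(e_i)=\big(y(s_0')+y(s_n)\big)+\sum_{i=1}^{n-1}\big(y(s_i)+y(s_i')\big).
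\end{equation}

\noindent \textit{Proof of Proposition 4.1}: We apply Lemma 3.1(a). Condition (a) is immediate. In (\ref{sum}) the first bracket exceeds $-2M_h$ and the others are positive, which gives (b). For an edge loop, $s_0'$ and $s_n$ are different sides of one triangle, so the first bracket is positive too. This gives (c). \hfill{q.e.d}
\\

\noindent \textit{Proof of Proposition 4.2}: The sum of $y_1+y_2+y_3$ over all triangles is $\sum_{e\in E}\Psi_h(l)(e)$. So Lemma 3.1(b) shows that, for every side $s$,
$$|y^{(m)}(s)|<\sum_{e\in E}\Psi_h(l^{(m)})(e),$$
and the right-hand side is bounded in $m$. Pass to a subsequence along which each $y^{(m)}(s)$ has a finite limit $\bar y(s)$, each $l^{(m)}(e)$ has a limit in $[-\infty,+\infty]$, and one fixed edge $e_0$ is a shortest edge for all $m$. We must show that the limits of the lengths are finite.

Suppose that some length tends to $-\infty$. Then $l^{(m)}(e_0)\to-\infty$, and Lemma 3.1(c), applied to both sides of $e_0$, gives
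$$z(e_0)\geqslant\lim_{m\to\infty}2\mu\big(\tfrac12e^{-l^{(m)}(e_0)/2}\big)=2M_h,$$
contrary to (a).

Now call a side \emph{long} if its length tends to $+\infty$, and suppose that long sides exist. By Lemma 3.2, for each long side $s$ we can choose a long side $s'$ of the same triangle so that
$$\text{either}\quad s'\neq s\ \text{ and }\ \bar y(s)+\bar y(s')=0,\qquad\text{or}\quad s'=s\ \text{ and }\ \bar y(s)=-M_h.$$
Walk through the triangles by this rule: after entering through $s$, leave through $s'$. When $s'=s$ we say that the walk \emph{turns back}. The next side of entry is the one glued to $s'$, which is again long. The rule is thus a self-map of a nonempty finite set, and so it has a periodic orbit. Within one minimal period the sides of entry are distinct, so no edge is crossed more than twice.

If the periodic walk never turns back, then one period is a fundamental edge loop. Every bracket in (\ref{sum}) tends to $0$, so $\sum z(e_i)=0$, contrary to (c). If it does turn back, then the stretch from one such moment to the next lasts at most one period, and is a fundamental edge path. The first bracket in (\ref{sum}) tends to $-2M_h$ and the others tend to $0$, so $\sum z(e_i)=-2M_h$, contrary to (b). Hence no side is long. \hfill{q.e.d}


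\bigskip
\centerline{\bf 5. Further remarks and questions}
\bigskip

\noindent 1. Condition (b) cannot be restricted to paths without repeated edges. Let $h<0$, and let $T$ be the boundary of a tetrahedron with its vertices removed. Choose a face $t$ with edges $e,f,g$, and let $v$ be the opposite vertex. Set
$$z(e)=-\tfrac32M_h,\qquad z(f)=z(g)=\tfrac74M_h,\qquad z=\tfrac14M_h\ \text{ on the three edges at }v.$$
Condition (a) holds. So does (c): each visit of an edge loop to $t$ uses two of $e,f,g$ and contributes at least $\frac14M_h$, and every other crossing contributes $\frac14M_h$. Along a path without repeated edges the sum of $z$ is at least $-\frac32M_h>-2M_h$. However, the edge path that leaves $t$ through $e$, goes once around $v$ and returns through $e$ has sum
$$-3M_h+\tfrac34M_h<-2M_h.$$
By Proposition 4.1, $z$ is not a value of $\Psi_h$.

This path begins and ends in $t$, and $z$ is a value of $\Psi_0$ by Theorem 1.2. So the path must not be counted as an edge loop in (c). This is why loops are read cyclically, as they are in the proofs in [Y].
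\\

\noindent 2. In [Y] an edge path is required to have $e_i\neq e_{i+1}$ for $1\leqslant i<n$. This is more restrictive than our definition when two sides of one triangle are glued together, but it yields the same polytope. Indeed, in an edge path $e_i=e_{i+1}$ forces $s_i=s_{i+1}$, whereas the paths and loops used in Proposition 4.2 have distinct sides of entry.
\\

\noindent 3. The proofs of Propositions 4.1 and 4.2 use only that $\mu$ is odd, continuous and strictly increasing. The formula for $\mu$ enters through Lemma 2.1, and Theorem 5.1 of [Y] shows that Yang's variational principle essentially forces this formula. For which other $\mu$ is the resulting map injective? For any such $\mu$, invariance of domain and the two propositions show that the image is again given by (a), (b) and (c), with $\mu(+\infty)$ in place of $M_h$.


\bigskip
\centerline{\bf References}
\bigskip

\noindent [Gr] Grushevsky, Samuel, {\em Explicit upper bound for the Weil-Petersson volumes}. arXiv:math/0003217.
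\medskip

\noindent [G] Guo, Ren, {\em On parameterizations of Teichm\"uller spaces of surfaces with boundary}. J. Differential Geom. 82 (2009), 629--640.
\medskip

\noindent [GL] Guo, Ren; Luo, Feng, {\em Rigidity of polyhedral surfaces, II}. Geom. Topol. 13 (2009), 1265--1312.
\medskip

\noindent [L] Luo, Feng, {\em Rigidity of polyhedral surfaces}. arXiv:math/0612714.
\medskip

\noindent [P] Penner, Robert C., {\em The decorated Teichm\"uller space of punctured surfaces}. Comm. Math. Phys. 113 (1987), 299--339.
\medskip

\noindent [Y] Yang, Tian, {\em A deformation of Penner's simplicial coordinate}. J. Differential Geom. 89 (2011), 529--551. Definitions and numbered statements are cited from arXiv:1011.1615.

\end{document}
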